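\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\MaxkCSPq}{\textsc{Max $k$-CSP$_{q}$}}
\newcommand{\MaxCSP}[1]{\textsc{Max CSP}(#1)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\verifier}{\mathcal{V}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Support}{Supp}
\DeclareMathOperator{\Opt}{Opt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A Short Proof That Pairwise Independence Gives\\
Approximation Resistance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Austrin and Mossel proved that, under the Unique Games Conjecture, a
  predicate on $[q]^k$ is approximation resistant whenever its
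  satisfying assignments support a balanced pairwise independent
  distribution.  We give a short, self-contained proof of their
  theorem in its general form, for $t$-wise independent distributions
  under the weaker $(t+1,k)$-Unique Games Conjecture.

  The proof uses no invariance principle, hypercontractivity, hybrid
  distributions, or Fourier or Efron--Stein expansion.  It rests on
  one observation: when a coordinate is averaged out of the functions
  being tested, the expectation of their product moves by only a small
  multiple of the squared norm that they lose.
\end{abstract}

\section{Introduction}

Let $P:[q]^k\to\{0,1\}$ be a predicate, and identify $[q]$ with $\Z_q$
or any other Abelian group of order $q$.  An instance of $\MaxCSP{P}$
is a list of constraints $P(z_1+a_1,\ldots,z_k+a_k)$, where the $z_i$
are variables and the $a_i$ are constants, and the task is to satisfy
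the largest possible fraction of them.  A random assignment satisfies
a fraction $|P^{-1}(1)|/q^k$ on average.  The predicate is
\emph{approximation resistant} if every larger constant approximation
ratio is NP-hard to achieve, and \emph{hereditary} approximation
resistant if this is true of every predicate that $P$ implies.

H{\aa}stad~\cite{Has} proved that parity of three bits is
approximation resistant.  Assuming Khot's Unique Games Conjecture
(UGC)~\cite{Khot}, Samorodnitsky and Trevisan~\cite{ST} found
resistant boolean predicates with only $O(k)$ satisfying assignments.
Austrin and Mossel~\cite{AM} then showed that pairwise independence
accounts for both examples.

\subsection{Our contributions}

We give a new proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{AM}}]
  \label{thm:main}
  Let $k\ge3$ and $P:[q]^k\to\{0,1\}$.  Suppose that some distribution
  on $P^{-1}(1)$ makes every pair of coordinates uniform on $[q]^2$.
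  Under the UGC, for every $\epsilon>0$ it is NP-hard to approximate
  $\MaxCSP{P}$ within $|P^{-1}(1)|/q^k+\epsilon$, and $P$ is
  hereditary approximation resistant.
\end{theorem}

We also prove the more general Theorem~3.1 of~\cite{AM}, which appears
below as Theorem~\ref{thm:general}.  The analysis consists of a
telescoping sum (Lemma~\ref{lem:noise}), an induction on the number of
coordinates (Theorem~\ref{thm:product}), and a direct decoding
(Lemma~\ref{lem:soundness}).  It takes for granted only Pythagoras'
theorem and the inequalities of Cauchy--Schwarz and Jensen.

\subsection{Related work}

The proof in~\cite{AM} quotes its main analytic step from
Mossel~\cite{Mos}.  That step is built from Efron--Stein theory on
correlated spaces, truncation to low degree, hypercontractivity and a
multidimensional invariance principle.  A further argument is needed
to let a coordinate be influential for up to $t$ of the functions.
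Raghavendra's general hardness theorem~\cite{Rag} also relies
on~\cite{Mos}.

The simplest earlier route that we know, and the closest to ours, is
the invariance-style argument of O'Donnell and Wright~\cite{OW} as
developed by Chan~\cite{Chan}; see also Wenner~\cite{Wen}.  The
argument of~\cite{OW,Chan} already avoids Gaussians and
hypercontractivity.  It passes from one product distribution to
another through a sequence of hybrids.  At each step it expands a
product, cancels the low-order terms, and bounds the rest by
Cauchy--Schwarz and pairwise independence.  Our estimate for a single
coordinate, inequality~\eqref{eq:three}, is that idea, and we claim no
credit for it.  What we simplify is the rest of the argument.
\begin{itemize}
\item We average a coordinate out, where the hybrid argument changes
  its distribution.  There is then a single distribution throughout,
  and the errors add up by Pythagoras' theorem.  The hypothesis of
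  bounded total influence, which the hybrid argument uses to sum its
  errors, disappears from the correlation bound.
\item The same identity bounds the total influence of a noisy
  function, which we need only for decoding.  So the Efron--Stein
  (Hoeffding) decomposition and the notion of degree are never
  introduced.
\item The bound is symmetric in the $k$ functions and yields at once a
  coordinate that is influential for $t+1$ of them, as
  Theorem~\ref{thm:general} requires.  Chan's statement, which was
  designed for projection games, yields one shared by two functions.
  Soundness then follows as one explicit inequality, with no selection
  of good edges or lists of candidate labels.
\end{itemize}

Other ingredients also have precedents.  Austrin and
Mossel~\cite{AM2} split off one coordinate and induct in order to
bound products of low-degree functions, with a loss exponential in the
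degree.  De, Mossel and Neeman~\cite{DMN} replaced the invariance
principle by an induction on the dimension in their proof of Majority
is Stablest.  For the Gowers inner product, a bound of the same shape
as Theorem~\ref{thm:product} is in~\cite{ST}.  Our verifier is that
of~\cite{AM}, except that the queries receive independent noise, as
in~\cite{ST,Chan}.  Sampling labels according to analytic weights goes
back to~\cite{Has}.

A recent preprint of OpenAI~\cite{OAI} presents a proof of the UGC.
That result supplies the hypothesis of Theorem~\ref{thm:main}, while
our subject is the reduction from it.  We do not use the preprint.

\section{Definitions}

\subsection{Unique Games}

A \emph{$k$-ary Unique Label Cover} instance $X$ has a vertex set $V$,
a label set $[L]$, and a list of edges, possibly weighted.  An edge
consists of $k$ distinct vertices $v_1,\ldots,v_k$ and $k$
permutations $\pi_1,\ldots,\pi_k$ of $[L]$.  A labelling
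$\ell:V\to[L]$ satisfies the edge \emph{$r$-wise} if some value occurs
at least $r$ times among $\pi_1(\ell(v_1)),\ldots,\pi_k(\ell(v_k))$.
Let $\Opt_r(X)$ be the maximum over $\ell$ of the probability that a
random edge is $r$-wise satisfied.

\begin{definition}[\cite{AM}]
  For $2\le r\le k$, the \emph{$(r,k)$-UGC} asserts that for each
  $\delta>0$ there is an $L$ for which it is NP-hard to tell instances
  with $\Opt_k(X)\ge1-\delta$ from those with $\Opt_r(X)\le\delta$.
\end{definition}

All of these assertions are known to follow from the UGC~\cite{KR}.
Appendix~\ref{app:ugc} recalls a short proof.

\subsection{Influences}

We regard a string $x\in[q]^n$ as a map $[n]\to[q]$.  For
$g:[q]^n\to\R$, the mean $\E[g]$ and the norm $\|g\|=\E[g^2]^{1/2}$
refer to the uniform distribution.  Let $A_jg$ be the average of $g$
over coordinate $j$.  The operators $A_j$ are commuting orthogonal
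projections, and the \emph{influence} of $j$ on $g$ is
\[
  \Inf_j(g)=\|g-A_jg\|^2 .
\]

For $0<\eta\le1$, the operator $N_j=(1-\eta)I+\eta A_j$ resamples
coordinate $j$ with probability $\eta$.  Since
$N_jg=A_jg+(1-\eta)(g-A_jg)$, Pythagoras' theorem gives
\begin{equation}
  \label{eq:pythagoras}
  \|N_jg\|^2=\|A_jg\|^2+(1-\eta)^2\Inf_j(g)\le\|g\|^2-\eta\Inf_j(g).
\end{equation}
In particular $N_j$ is a contraction.  It commutes with $I-A_m$, so
\begin{equation}
  \label{eq:monotone}
  \Inf_m(N_jg)\le\Inf_m(g)\qquad\text{for all } j,m\in[n].
\end{equation}
Taking $\eta=1$ shows that~\eqref{eq:monotone} holds for $A_j$ as
well.

The \emph{noise operator} is $T=N_n\cdots N_1$.  Thus
$Tg(x)=\E[g(y)]$, where $y$ is obtained from $x$ by replacing each
coordinate, independently with probability $\eta$, by a uniform
element of $[q]$.  It preserves means and maps $[0,1]$-valued
functions to $[0,1]$-valued functions.  The following fact is
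standard, and is usually proved by Fourier expansion
(see~\cite{OD}).

\begin{lemma}
  \label{lem:noise}
  Every $g:[q]^n\to\R$ satisfies
  $\eta\sum_{j=1}^n\Inf_j(Tg)\le\|g\|^2$.
\end{lemma}

\begin{proof}
  Let $g_0=g$ and $g_j=N_jg_{j-1}$, so that $g_n=Tg$.
  By~\eqref{eq:monotone} and then~\eqref{eq:pythagoras},
  \[
    \eta\Inf_j(Tg)\le\eta\Inf_j(g_{j-1})\le\|g_{j-1}\|^2-\|g_j\|^2 .
  \]
  Now sum over $j$.
\end{proof}

\subsection{Correlated Probability Spaces}

A distribution $\mu$ on $[q]^k$ is \emph{balanced $t$-wise
independent} if any $t$ of its coordinates are uniformly distributed
on $[q]^t$.  We write $(x_1,\ldots,x_k)\sim\mu^n$ for the rows of a
$k\times n$ matrix whose columns are independent samples from $\mu$.
Any $t$ of these rows are then independent and uniform on $[q]^n$.

The next theorem takes the place of the result that~\cite{AM} quotes
from~\cite{Mos}.

\begin{theorem}
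  \label{thm:product}
  Let $t\ge2$ and $\tau\ge0$, let $\mu$ be balanced $t$-wise
  independent on $[q]^k$, and let $g_1,\ldots,g_k:[q]^n\to[0,1]$.
  Suppose that for each $j\in[n]$ at most $t$ indices $i$ have
  $\Inf_j(g_i)>\tau$.  Then, for $(x_1,\ldots,x_k)\sim\mu^n$,
  \[
    \left|\E\Big[\prod_{i=1}^kg_i(x_i)\Big]-\prod_{i=1}^k\E[g_i]\right|
    \le2^k\sqrt\tau\sum_{i=1}^k\|g_i\|^2 .
  \]
\end{theorem}

\begin{proof}
  We use induction on $n$.  For $n=0$ the left side is zero.  For
  $n\ge1$ let $h_i=A_ng_i$ and $d_i=g_i-h_i$, so that $0\le h_i\le1$
  and $|d_i|\le1$.  Evaluating each function with index $i$ at $x_i$,
  we have
  \[
    \E\Big[\prod_ig_i\Big]-\E\Big[\prod_ih_i\Big]
    =\sum_{\emptyset\ne S\subseteq[k]}
      \E\Big[\prod_{i\in S}d_i\prod_{i\notin S}h_i\Big].
  \]

  If $|S|\le t$, the term is zero.  Indeed, once the first $n-1$
  columns are fixed, the $h_i$ are constants, and the $d_i$ with
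  $i\in S$ are independent and have mean zero.

  If $|S|>t$, then $S$ contains an index $i$ with
  $\|d_i\|^2=\Inf_n(g_i)\le\tau$, and at least two more indices.  Call
  these three $1,2,3$, in that order.  All other factors are bounded
  by $1$ in absolute value.  By Cauchy--Schwarz and the independence
  of $x_2$ and $x_3$, the term has absolute value at most
  \begin{equation}
    \label{eq:three}
    \E\big[|d_1d_2d_3|\big]\le\|d_1\|\,\E[d_2^2d_3^2]^{1/2}
    =\|d_1\|\,\|d_2\|\,\|d_3\|\le\sqrt\tau\sum_i\|d_i\|^2 .
  \end{equation}

  So $\E[\prod_ig_i]$ is within $2^k\sqrt\tau\sum_i\|d_i\|^2$ of
  $\E[\prod_ih_i]$.  The $h_i$ are functions of $n-1$ coordinates,
  they have the same means as the $g_i$, and by~\eqref{eq:monotone}
  they satisfy the hypothesis.  By induction, $\E[\prod_ih_i]$ is
  within $2^k\sqrt\tau\sum_i\|h_i\|^2$ of $\prod_i\E[g_i]$.  Add the
  two errors and use $\|h_i\|^2+\|d_i\|^2=\|g_i\|^2$.
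\end{proof}

\section{Main theorem}

We can now prove the general statement.\footnote{The range $2\le t<k$
is implicit in Theorem~3.1 of~\cite{AM}: the correlation bound used
there is for $t\ge2$, and the $(t+1,k)$-UGC is defined for
$t+1\le k$.}

\begin{theorem}[{\cite[Theorem 3.1]{AM}}]
  \label{thm:general}
  Let $2\le t<k$, let $P:[q]^k\to\{0,1\}$, and let $\mu$ be balanced
  $t$-wise independent on $[q]^k$.  Put
  \[
    s=\frac{|P^{-1}(1)|}{q^k},\qquad c=\Pr_{w\sim\mu}[P(w)=1],
  \]
  and suppose that $c>0$.  Under the $(t+1,k)$-UGC, for every
  $\epsilon>0$ it is NP-hard to approximate $\MaxCSP{P}$ within
  $s/c+\epsilon$.
\end{theorem}

Theorem~\ref{thm:main} is the case $t=2$, $c=1$.  Its hereditary part
follows because the same $\mu$ serves for every predicate implied
by~$P$.

\paragraph{Reduction.}
Let $X$ be a $k$-ary Unique Label Cover instance.  Introduce a
variable $f_v(y)\in[q]$ for each $v\in V$ and each $y\in[q]^L$ with
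$y(1)=0$.  Extend $f_v$ to $[q]^L$ by \emph{folding}, that is, by the
rule
\[
  f_v(y+(a,\ldots,a))=f_v(y)+a .
\]
Every value of $f_v$ is then a variable plus a constant, and
assignments to the variables correspond to families
$\Sigma=\{f_v\}_{v\in V}$ of functions obeying this rule for all $y$
and $a$.  Such a function takes each value on a $1/q$ fraction of its
inputs.

For a parameter $0<\eta<1$, the verifier $\verifier$ acts as follows.
\begin{enumerate}
\item Choose a random edge $e$, with vertices $v_1,\ldots,v_k$ and
  permutations $\pi_1,\ldots,\pi_k$.
\item Draw $(x_1,\ldots,x_k)\sim\mu^L$.
\item Replace each of the $kL$ entries, independently with probability
  $\eta$, by a uniform element of $[q]$.  Call the new rows
  $y_1,\ldots,y_k$.
\item Read $b_i=f_{v_i}(y_i\circ\pi_i)$ for each $i$, and accept if
  $P(b_1,\ldots,b_k)=1$.
\end{enumerate}
The possible checks, weighted by their probabilities, form an instance
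of $\MaxCSP{P}$.  The value of $\Sigma$ in this instance is the
probability that $\verifier$ accepts.

\begin{lemma}[Completeness]
  \label{lem:completeness}
  Some $\Sigma$ is accepted with probability at least
  $(1-\eta)^k\,c\,\Opt_k(X)$.
\end{lemma}

\begin{proof}
  Let $\ell$ attain $\Opt_k(X)$, and use the folded functions
  $f_v(y)=y(\ell(v))$.  On a $k$-wise satisfied edge all
  $\pi_i(\ell(v_i))$ equal one label $j$, so $b_i=y_i(j)$ for all $i$.
  With probability $c(1-\eta)^k$, column $j$ satisfies $P$ in step~2
  and none of its entries is replaced in step~3.
\end{proof}

\begin{lemma}[Soundness]
  \label{lem:soundness}
  Every $\Sigma$ is accepted with probability at most
  \[
    s+k(2q)^k\,\eta^{-1/2}\,\Opt_{t+1}(X)^{1/(2t+2)} .
  \]
\end{lemma}

\begin{proof}
  For $v\in V$ and $a\in[q]$ let $g_{v,a}=T\mathbf 1_{\{f_v=a\}}$.
  This function is $[0,1]$-valued with mean $1/q$.  Since
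  $\sum_a\|\mathbf 1_{\{f_v=a\}}\|^2=1$, Lemma~\ref{lem:noise} gives
  $\eta\sum_m\sum_a\Inf_m(g_{v,a})\le1$.  We may therefore choose
  random labels $\ell(v)$, independently for different vertices, with
  \[
    \Pr[\ell(v)=m]\ge\eta\sum_a\Inf_m(g_{v,a})
    \qquad\text{for all } m\in[L].
  \]
  Let $\sigma_e$ be the probability that $\ell$ satisfies the edge $e$
  $(t+1)$-wise.  Then $\E_e[\sigma_e]\le\Opt_{t+1}(X)$.

  Fix $e$ and $(a_1,\ldots,a_k)\in[q]^k$, and put
  $G_i(x)=g_{v_i,a_i}(x\circ\pi_i)$.  For every $j\in[L]$,
  \[
    \Pr[\pi_i(\ell(v_i))=j]
    \ge\eta\Inf_{\pi_i^{-1}(j)}(g_{v_i,a_i})=\eta\Inf_j(G_i).
  \]
  For fixed $j$ the $k$ events on the left are independent, and if
  $t+1$ of them occur then $e$ is $(t+1)$-wise satisfied.  So at most
  $t$ of them have probability greater than $\sigma_e^{1/(t+1)}$.
  Hence Theorem~\ref{thm:product} applies to $G_1,\ldots,G_k$ with
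  $\tau=\sigma_e^{1/(t+1)}/\eta$.

  Given $e$ and $x_1,\ldots,x_k$, the answers $b_i$ are independent,
  and $b_i=a_i$ with probability $G_i(x_i)$.  Therefore
  \[
    \Pr[b_1=a_1,\ldots,b_k=a_k\mid e]=\E\Big[\prod_iG_i(x_i)\Big]
    \le q^{-k}+k2^k\eta^{-1/2}\sigma_e^{1/(2t+2)} .
  \]
  Sum over $(a_1,\ldots,a_k)\in P^{-1}(1)$ and average over $e$, using
  the concavity of $\sigma\mapsto\sigma^{1/(2t+2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
  We may assume that $\mu$ is rational.  Indeed, the balanced $t$-wise
  independent distributions form a rational polytope, $c$ is maximized
  at a vertex, and increasing $c$ strengthens the claim.

  Choose a rational $\eta>0$, and then $\delta>0$, so small that
  \[
    \frac{s+k(2q)^k\eta^{-1/2}\delta^{1/(2t+2)}}
         {(1-\eta)^k(1-\delta)\,c}<\frac sc+\epsilon .
  \]
  Take the $L$ that the $(t+1,k)$-UGC provides for this $\delta$.  As
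  $L$ is constant, the reduction runs in polynomial time.  If
  $\Opt_k(X)\ge1-\delta$, the resulting instance has optimum at least
  the denominator, by Lemma~\ref{lem:completeness}.  If
  $\Opt_{t+1}(X)\le\delta$, it has optimum at most the numerator, by
  Lemma~\ref{lem:soundness}.  An approximation within $s/c+\epsilon$
  would tell the two cases apart.

  To remove the weights from an instance with $M$ constraints, replace
  a constraint of weight $p$ by $\lceil pM/\gamma\rceil$ copies.  This
  changes the value of each assignment by at most $\gamma$, so the
  strict inequality above survives for a small constant $\gamma>0$.
\end{proof}

\section{Inapproximability for \MaxkCSPq}

In \MaxkCSPq{} a constraint may be any predicate of at most $k$
variables over $[q]$.  Taking $P$ to be the indicator of the support
of $\mu$ recovers Corollary~4.1 of~\cite{AM}.

\begin{corollary}
  Let $2\le t<k$ and let $\mu$ be balanced $t$-wise independent on
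  $[q]^k$.  Under the $(t+1,k)$-UGC, for every $\epsilon>0$ it is
  NP-hard to approximate \MaxkCSPq{} within
  $|\Support(\mu)|/q^k+\epsilon$.
\end{corollary}

The numerical bounds of~\cite{AM} come from inserting distributions of
small support into this corollary, and that step is unchanged.  They
include $kq(q-1)/q^k+\epsilon$ for prime powers $q$ and
$(k+O(k^{0.525}))/2^k+\epsilon$ for $q=2$.

\section{Discussion}

The shorter proof also gives a better correlation bound.  To get error
$\epsilon$ under pairwise independence, Theorem~1.14 of~\cite{Mos}
assumes that the maximal correlation $\rho$ of the spaces is below
$1$, and asks for influences at most
$\epsilon^{O(\log(1/\epsilon)\log(1/\alpha)/((1-\rho)\epsilon))}$,
where $\alpha$ is the least probability of an atom.
Theorem~\ref{thm:product} asks for $(\epsilon/(k2^k))^2$, whatever the
values of $q$, $\alpha$ and $\rho$.  Both statements concern ordinary
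influences.  The variant quoted in~\cite{AM} concerns low-degree
influences, and the independent noise in step~3 of the verifier makes
that variant unnecessary.

The method is specific to pairwise independence.  If two rows are
correlated, the terms with $|S|=2$ in the proof of
Theorem~\ref{thm:product} need not vanish, and they can be as large as
the squared norm that is lost.  So the argument does not recover the
Gaussian bounds that~\cite{Mos} proves for general correlated spaces.

\appendix

\section{From the UGC to the $(r,k)$-UGC}
\label{app:ugc}

This standard reduction is needed only to state
Theorem~\ref{thm:main} under the ordinary UGC.  A \emph{unique game}
is a probability distribution on edges $(u,v)\in U\times W$ of a
bipartite graph, each edge carrying a permutation $\pi$ of $[L]$.  A
labelling $\lambda$ satisfies the edge if
$\pi(\lambda(v))=\lambda(u)$.  The \emph{value} of the game is the
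largest probability with which a labelling satisfies a random edge.
The UGC~\cite{Khot} says that for each $\delta>0$ there is an $L$ for
which it is NP-hard to tell value at least $1-\delta$ from value at
most $\delta$.

\begin{lemma}
  The UGC implies the $(r,k)$-UGC for all $2\le r\le k$.
\end{lemma}

\begin{proof}
  Given a unique game, define $X$ on the vertex set $W\times[k]$ as
  follows.  Draw $u\in U$ from its marginal distribution, and draw $k$
  edges $(u,v_1),\ldots,(u,v_k)$ independently, conditioned on $u$.
  Output the vertices $(v_1,1),\ldots,(v_k,k)$ with the permutations
  of these edges.  For fixed $k$ this weighted instance has polynomial
  size.

  If the game has value at least $1-\delta$, use an optimal labelling
  on every copy of $W$.  A union bound gives $\Opt_k(X)\ge1-k\delta$.

  Suppose that the value is at most $\delta$.  Fix a labelling $\ell$
  of $X$ and indices $i\ne i'$.  In the game, label each $v\in W$ by
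  $\ell(v,i)$.  Label each $u\in U$ by $\pi'(\ell(v',i'))$, where
  $(u,v')$ is a random edge at $u$ and $\pi'$ is its permutation.  The
  expected weight of satisfied edges is the probability that
  $\pi_i(\ell(v_i,i))=\pi_{i'}(\ell(v_{i'},i'))$ on a random edge of
  $X$, so this probability is at most $\delta$.  Summing over pairs
  gives $\Opt_r(X)\le\Opt_2(X)\le\binom k2\delta$.  Since $\delta$ is
  arbitrary, the lemma follows.
\end{proof}

\end{document}
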